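\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{Semileptonic $B_{(s)}\to a_1,b_1\,(K_1)\,\ell^+\ell^-$ form factors at next-to-leading order via spin-parity projected light-cone sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light-cone sum rules with $B$-meson distribution amplitudes are derived for all seven form factors of $B$ decays into $^3P_1$ and $^1P_1$ mesons, using currents that create only $J^P=1^+$ states. This removes the pion and $\rho$ poles contained in the existing next-to-leading-order sum rules. It also gives access to the transverse $a_1$ and the longitudinal $b_1$, to which the currents used there do not couple. The sum rules include the leading-power $O(\alpha_s)$ corrections with resummation, and the tree-level $1/m_b$ corrections from two- and three-particle operators. Removing the pion halves $V_0^{B\to a_1}(0)$. Two relations between the $a_1$ and $b_1$ form factors follow, which at lowest order do not depend on the distribution amplitudes.
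\end{abstract}

\maketitle

\section{Introduction}

Decays of $B$ mesons into light axial-vector mesons probe the same weak operators as decays into vector mesons, with a final state of opposite parity. Their description at large recoil requires seven form factors. These can be calculated from light-cone sum rules (LCSR) with $B$-meson distribution amplitudes (DAs) \cite{KMO,DFH}. For pseudoscalar and vector mesons this method now includes radiative and power corrections \cite{WS,LSWW,Gao,GKvD,GMSL}.

For axial-vector mesons, tree-level sum rules were obtained by Wang \cite{ZGW} and by Momeni and Khosravi \cite{MK}. The latter found $V_0$ and $V_2$ in disagreement with perturbative QCD (PQCD) \cite{PQCD}, and poor agreement with the LCSR based on $a_1$ DAs \cite{MKF}. The most advanced calculation known to us is that of Di and Liu \cite{DL}, with next-to-leading-order (NLO) and higher-twist corrections. It interpolates longitudinal mesons by $\bar q\slashed n\gamma_5d$ and transverse mesons by $\bar q\slashed n\gamma_\perp\gamma_5d$, where $n$ is light-like.

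These currents leave two problems. First, they also create the pion and the $\rho$, respectively. Both lie below the axial-vector meson, so neither the Borel transformation nor the continuum subtraction removes them, and neither appears in Eqs.~(2.8) and (2.16) of Ref.~\cite{DL}. Second, $G$ parity forbids the coupling of the $a_1$ to the tensor current and of the $b_1$ to the axial current. The transverse $a_1$ and the longitudinal $b_1$ are therefore absent from those correlation functions.

In this paper both problems are solved at NLO. The main result is the set of sum rules in Eqs.~(\ref{SR})--(\ref{rhoR}). We show that the projection onto $J^P=1^+$ amounts to a simple weight in the dispersion integral, at every order in $\alpha_s$. Of the four one-loop kernels required, three are known from $B\to\pi$, $B\to\rho$ and $B\to\gamma^*$ transitions \cite{DFH,WS,Gao,YMW}. We calculate the fourth, and derive the power corrections for all helicities.

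Such projections are familiar from two-point sum rules \cite{BB,Yang}, and our chirality argument is related to the parity doubling discussed in Ref.~\cite{GZ}. For charmed axial-vector mesons, Zhang and Huang \cite{ZH} remove the lower states by subtracting a second sum rule. The projection needs no second threshold and no input on the lower state.

The physical $K_1(1270)$ and $K_1(1400)$ are mixtures of the $^3P_1$ state $K_{1A}$ and the $^1P_1$ state $K_{1B}$,
\begin{equation}\label{mix}
|K_1(1270)\rangle=\sin\theta_K|K_{1A}\rangle+\cos\theta_K|K_{1B}\rangle .
\end{equation}
Every $B_s\to K_1$ helicity amplitude thus needs sum rules for both multiplets.

Section II gives the weak amplitude. The sum rules are derived in Sec.~III and evaluated in Sec.~IV. The Appendix contains the calculation of the power corrections.

\section{The effective weak Hamiltonian and its chirality}

The factorizable matrix element of the $b\to d\,\ell^+\ell^-$ effective Hamiltonian is \cite{BM}
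\begin{equation}\label{amp}
\mathcal M=\frac{G_F\alpha V_{tb}V_{td}^*}{2\sqrt2\pi}
\Big[\Big(C_9^{\rm eff}J_\mu-\frac{2im_b}{q^2}C_7^{\rm eff}J^T_\mu\Big)\bar\ell\gamma^\mu\ell
+C_{10}J_\mu\,\bar\ell\gamma^\mu\gamma_5\ell\Big],
\end{equation}
with $J_\mu=\bar d\gamma_\mu(1-\gamma_5)b$ and $J_\mu^T=\bar d\sigma_{\mu\nu}q^\nu(1+\gamma_5)b$. We set $m_d=0$ and use two-component Weyl fields. For any vector $e$ orthogonal to $q$,
\begin{equation}\label{weyl}
J^\mu=2\,d_L^\dagger\bar\sigma^\mu b_L,\qquad
e\cdot J^T=2i\,d_L^\dagger(e\cdot\bar\sigma)(q\cdot\sigma)\,b_R .
\end{equation}
Both currents create only a left-handed $d$ quark.

\section{$B_{(s)}\to a_1,b_1\,(K_1)$ form factors with the LCSR}

We start with a massless spectator $q=u$ and the correlation functions
\begin{equation}\label{corr}
\Pi_X[U,W]=i\int d^4x\,e^{ip\cdot x}\langle0|{\rm T}\{q_X^\dagger U d_L(x),\,d_L^\dagger W b_{L,R}(0)\}|\bar B(P)\rangle ,\qquad X=L,R .
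\end{equation}
Here $U$ and $W$ are $2\times2$ matrices, expanded in the matrix units $e_{ab}$. The case $X=L$ gives the vector and axial interpolating currents and will describe the $^3P_1$ meson. The case $X=R$ gives the tensor currents and will describe the $^1P_1$ meson.

In the $B$ rest frame let $\vec p$ point along the third axis, with $n=(1,0,0,-1)$, $\bar n=(1,0,0,1)$ and $Q=n\cdot p$. Dispersion relations are written in $\bar n\cdot p=p^2/Q$ at fixed $Q\sim m_b$, as in Refs.~\cite{DFH,WS}. For a meson of mass $m$ we define
\begin{equation}
q_+=m_B-\frac{m^2}{Q},\quad q_-=m_B-Q,\quad q^2=q_+q_-,\quad
\kappa=\frac{q_-}{q_+},\quad\sqrt\lambda=m_B(q_+-q_-).
\end{equation}

\paragraph*{Hadronic side.}
The form factors are normalized as in Ref.~\cite{MK}:
\begin{align}
\langle J_\mu\rangle={}&\frac{2A}{m_B-m}\epsilon_{\mu\nu\alpha\beta}\varepsilon^{*\nu}P^\alpha p^\beta
-i(m_B-m)V_1\varepsilon^*_\mu
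+i\,\varepsilon^*\!\cdot\! P\Big[\frac{(P+p)_\mu V_2}{m_B-m}+\frac{2mq_\mu}{q^2}(V_3-V_0)\Big],\nonumber\\
\langle J^T_\mu\rangle={}&2iT_1\epsilon_{\mu\nu\alpha\beta}\varepsilon^{*\nu}P^\alpha p^\beta
+T_2\big[(m_B^2-m^2)\varepsilon^*_\mu-\varepsilon^*\!\cdot\! P\,(P+p)_\mu\big]
+T_3\,\varepsilon^*\!\cdot\! P\Big[q_\mu-\frac{q^2(P+p)_\mu}{m_B^2-m^2}\Big],
\end{align}
where $2mV_3=(m_B-m)V_1-(m_B+m)V_2$. We use the helicity combinations
\begin{align}\label{hel}
F_\mp&=\frac1{2Q}\Big[(m_B-m)V_1\pm\frac{\sqrt\lambda\,A}{m_B-m}\Big],\qquad
F^T_\mp=\frac{(m_B^2-m^2)T_2\pm\sqrt\lambda\,T_1}{2Qq_+},\qquad
F_t=\frac{\sqrt\lambda\,V_0}{Qq_+},\nonumber\\
F_0&=\frac1{2mQq_+}\Big[(m_B^2-m^2-q^2)(m_B-m)V_1-\frac{\lambda V_2}{m_B-m}\Big],\nonumber\\
F_0^T&=\frac1{2mQ}\Big[(m_B^2+3m^2-q^2)T_2-\frac{\lambda T_3}{m_B^2-m^2}\Big].
\end{align}
The sign of the $\epsilon$ tensor is such that $F_-$ belongs to helicity $-1$, and $\vec\varepsilon\,(\mp)=(1,\mp i,0)/\sqrt2$. At $q^2=0$ one has $F_0=F_t=V_0$ and $F_-^T=T_1$. Contract Eq.~(\ref{weyl}) with the transverse directions, with $q$, and with the longitudinal vector orthogonal to $q$. This gives
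\begin{align}\label{W}
\langle d_L^\dagger\{e_{21}b_L,\ e_{21}b_R,\ e_{12}b_L,\ \kappa e_{12}b_R\}\rangle&=\frac{iQ}{\sqrt2}\{F_-,F_-^T,F_+,F_+^T\},\nonumber\\
\langle d_L^\dagger\{(e_{22}\pm\kappa e_{11})b_L,\ (e_{22}-e_{11})b_R\}\rangle&=-\frac{iQ}{2}\{F_{t,0},F_0^T\},
\end{align}
which assigns a matrix $W_i$ to each form factor $F_i$.

The decay constants allowed by $G$ parity are
\begin{equation}\label{dc}
\langle0|\bar q\gamma_\mu\gamma_5d|{}^3P_1\rangle=-f_Lm\,\varepsilon_\mu,\qquad
\langle0|\bar q\sigma_{\mu\nu}\gamma_5d|{}^1P_1\rangle=if_R(\varepsilon_\mu p_\nu-\varepsilon_\nu p_\mu).
\end{equation}
In the meson rest frame both imply $\langle0|q_X^\dagger Ud_L|1^+\rangle=-\frac14f_Xm\,{\rm tr}[U\vec\sigma\cdot\vec\varepsilon\,]$. The boost multiplies the lower component of a left-handed field and the upper component of a right-handed field by $\sqrt{Q/m}$, and the other components by $\sqrt{m/Q}$. The resulting couplings are denoted by $f_XG$ and are listed with our currents in Table~\ref{Tcur}.

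\begin{table}[h]
\caption{Currents that create only $1^+$ states. Up to normalization and a contact term, the $d_L$ part of each is $(p^2)^N q_X^\dagger Ud_L$. The last column is the weight in Eq.~(\ref{SR}).}\label{Tcur}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$X$&Helicity&Current&$U$&$N$&$G$&$w(\omega)$\\ \hline
$L$&$-,+$&$\bar q\gamma_\perp\gamma_5d$&$e_{12},\,e_{21}$&0&$-m/(2\sqrt2)$&$1$\\
$L$&$0$&$(p^2n^\mu-Qp^\mu)\,\bar q\gamma_\mu\gamma_5d$&$e_{22}$&1&$Q/4$&$2\omega/m$\\
$R$&$-$&$p^\nu\bar q\sigma_{\perp\nu}\gamma_5d$&$e_{12}$&1&$-Q/(2\sqrt2)$&$\omega/m$\\
$R$&$+$&$p^\nu\bar q\sigma_{\perp\nu}\gamma_5d$&$e_{21}$&0&$-m^2/(2\sqrt2Q)$&$Q/m$\\
$R$&$0$&$n^\mu\bar n^\nu\bar q\sigma_{\mu\nu}\gamma_5d$&$e_{22}-e_{11}$&0&$m/2$&$1$
\end{tabular}
\end{ruledtabular}
\end{table}

The axial current couples to $1^+$ and $0^-$ states, and the $0^-$ coupling is proportional to $p_\mu$. The current $\bar q\sigma_{\mu\nu}\gamma_5d$ couples to $1^+$ and $1^-$ states, and the $1^-$ coupling is proportional to $\epsilon_{\mu\nu\alpha\beta}\varepsilon^\alpha p^\beta$. Each contraction in Table~\ref{Tcur} annihilates the unwanted structure. This holds for multihadron states as well as for poles.

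The entries $N=1$ arise as follows. In the second row, the $p^\mu$ term is the divergence of a conserved current and gives a contact term without discontinuity. In the third and fourth rows, the $d_L$ part is proportional to $q_R^\dagger\sigma_\perp(p\cdot\bar\sigma)d_L$, and $p\cdot\bar\sigma={\rm diag}(Q,p^2/Q)$.

\paragraph*{The sum rules.}
Each current in Table~\ref{Tcur} is the sum of a $d_L$ part and a $d_R$ part. The two parts have equal matrix elements on a $1^+$ state, because their difference is the corresponding current of opposite parity.

On the QCD side only the $d_L$ part contributes. Indeed, the $d$ line runs from the weak vertex to the interpolating current through massless propagators and gluon vertices, all of which conserve chirality. This is true at every order in $\alpha_s$ and at every twist, except for four-quark operators containing soft $d$ fields, which we neglect. Therefore, up to terms without discontinuity,
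\begin{equation}\label{match}
\frac{2f_XG\,m^{2N}\langle d_L^\dagger W_ib\rangle}{m^2-p^2}+\mbox{higher $1^+$ states}=(p^2)^N\,\Pi_X[U,W_i].
\end{equation}
We define the QCD spectral densities by
\begin{equation}\label{rhodef}
\Pi_X[U,W_i]=-\frac i4\eta_X\tilde f_Bm_B\int_0^\infty\frac{d\omega\,\rho_i^X(\omega)}{\omega-\bar n\cdot p},\qquad\eta_L=1,\quad\eta_R=-1,
\end{equation}
where $\tilde f_B$ is the decay constant of the heavy-quark effective current. Insert Eq.~(\ref{W}) and Table~\ref{Tcur} into Eq.~(\ref{match}). Assuming quark-hadron duality above $s_0$ and applying the Borel transformation, we obtain
\begin{equation}\label{SR}
\boxed{\,F_i^X=\eta_X\frac{\tilde f_Bm_B}{2f_Xm}\int_0^{s_0/Q}d\omega\;e^{(m^2-Q\omega)/M^2}\,w(\omega)\,\rho_i^X(\omega)\,}
\end{equation}
With $r=Q/m_b$, the densities for the $^3P_1$ meson are
\begin{align}\label{rhoL}
\rho_-&=C_-\Phi_1+\frac{\Delta_+^L}{Q}+\frac{\xi_+}{2m_b},&
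\rho_{t,0}&=C_{t,0}\Phi_3+(r\pm\kappa)\chi+\frac{\Delta_-^L\pm\kappa\beta_L}{Q}-\frac{\xi_-}{2m_b},\nonumber\\
\rho_-^T&=C_-^T\Phi_1+\frac{\Delta_+^L}{Q}-\frac{\xi_+}{2m_b},&
\rho_0^T&=C_0^T\Phi_3-\chi+\frac{\Delta_-^L-\beta_L}{Q}+\frac{\xi_-}{2m_b},\nonumber\\
\rho_+&=\rho_+^T=0,
\end{align}
and those for the $^1P_1$ meson are
\begin{align}\label{rhoR}
\rho_-&=C_-\Phi_4+\frac{\Delta_-^R}{Q}+\frac{\xi_-}{2m_b},&
\rho_{t,0}&=C_{t,0}\Phi_2+\frac{\Delta_+^R-\gamma_R\pm\kappa\beta_R}{Q}-\frac{\xi_+}{2m_b},\nonumber\\
\rho_-^T&=C_-^T\Phi_4+r\chi+\frac{\Delta_-^R}{Q}-\frac{\xi_-}{2m_b},&
\rho_0^T&=C_0^T\Phi_2+\frac{\Delta_+^R-\gamma_R-\beta_R}{Q}+\frac{\xi_+}{2m_b},\nonumber\\
\rho_+&=\tau/Q^2,\quad\rho_+^T=\kappa\rho_+ .
\end{align}
At tree level $C_i=1$, $\chi=0$, $\Phi_{1,2}=\varphi_+$ and $\Phi_{3,4}=\varphi_-$, where $\varphi_\pm$ are the two-particle DAs. These terms and the power corrections $\Delta,\beta,\gamma,\xi,\tau$ are derived in the Appendix. Four-particle operators, $O(\alpha_s)$ three-particle terms and $O(\alpha_s/m_b)$ terms are not included.

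\paragraph*{Radiative corrections.}
Let $a_s=\alpha_sC_F/(4\pi)$ and $z=-\bar n\cdot p$. The functions $\Phi_k$ are defined through the hard-collinear kernels $J_k$:
\begin{equation}\label{Phi}
\int_0^\infty\frac{d\omega\,\Phi_k}{\omega+z}=\int_0^\infty\frac{d\omega\,J_k\,\varphi}{\omega+z},\qquad
\varphi=\varphi_+\ (k=1,2),\quad\varphi=\varphi_-\ (k=3,4).
\end{equation}
We abbreviate $l_0=\ln[\mu^2/(Qz)]$, $l_1=\ln[\mu^2/(Q(\omega+z))]$ and $l=l_0-l_1$.

The kernels $J_1$ and $J_2$ can be calculated together. Since $\gamma_5$ acts on $d_L$ as a sign and $n^\mu\bar n^\nu\sigma_{\mu\nu}\gamma_5\propto\gamma^1\gamma^2$, the vertex for $J_j$ is a product $\Gamma$ of $j=1,2$ distinct transverse Dirac matrices. At leading power the spectator momentum is $k=\omega n/2$, and the $d$ quark carries $p'=p-k$. The soft regions of the diagrams are absorbed into the DA, and the hard region gives $C_i$. There are four hard-collinear contributions.

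The weak-vertex and self-energy diagrams do not involve $\Gamma$. Their $\overline{\rm MS}$ finite parts are $a_s(l_1^2+2l_1+4-\pi^2/6)$ and $-a_s(l_1+1)$ \cite{WS}.

The box diagram, with gluon momentum $K$, contains $(\slashed K-\slashed k)\Gamma(\slashed K+\slashed p')$. Its leading term is proportional to $\slashed{\bar n}\Gamma\slashed{\bar n}=0$, and the next term is odd in $K_\perp$. This diagram is thus power suppressed.

The correction to the interpolating vertex has the numerator $\gamma^\alpha(\slashed K-\slashed k)\Gamma(\slashed K+\slashed p')\gamma_\alpha$. Introduce Feynman parameters $x,y$ and shift $K\to K+xk-yp'$. The denominator becomes $(K^2-\mathcal D)^3$, with $\mathcal D=yQ[(1-x-y)(\omega+z)+xz]$. In $D=4-2\epsilon$ dimensions, any two longitudinal vectors $a,b$ obey
\begin{equation}
\gamma^\alpha\slashed a\,\Gamma\slashed b\gamma_\alpha=[2\slashed b\slashed a+(h-2)\slashed a\slashed b]\,\Gamma,\qquad h=D-2j .
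\end{equation}
Here $a=(1-x)k+yp'$ and $b=xk+(1-y)p'$. The spectator's Dirac equation gives $\slashed a\slashed b\to-\mathcal D$ and $\slashed b\slashed a\to-\mathcal D+(1-x-y)Q\omega$. The numerator is then $\Gamma\,[h^2K^2/D+h\mathcal D-2(1-x-y)Q\omega]$, and the tree diagram is multiplied by
\begin{equation}
a_s\,\Gamma(1+\epsilon)\int_0^1dy\int_0^{1-y}dx\Big(\frac{\mu^2e^{\gamma_E}}{\mathcal D}\Big)^{\epsilon}
\Big[\frac{h^2}{2\epsilon}-h+\frac{2(1-x-y)Q\omega}{\mathcal D}\Big].
\end{equation}
The substitution $x=(1-y)(1-t)$ gives $\mathcal D=y(1-y)Q(z+t\omega)$, so the two integrals factorize. With $c=2-j$, the finite part is
\begin{equation}
a_s\Big[c^2\Big(3+l_1-\frac z\omega l\Big)-3c-4-2l_1+\frac z\omega l\,(l_0+l_1+4)\Big].
\end{equation}
Renormalizing the interpolating current at the scale $\nu$ adds $a_s(c^2-1)\ln(\nu^2/\mu^2)$. The sum of all contributions is
\begin{align}
J_1&=1+a_s\Big[l_1^2-1-\frac{\pi^2}6+\frac z\omega l\,(l_0+l_1+3)\Big],\label{J1}\\
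J_2&=J_1+a_s\Big[\frac z\omega l-l_1-\ln\frac{\nu^2}{\mu^2}\Big].\label{J2}
\end{align}
Equation (\ref{J1}) reproduces the $B\to\gamma^*$ kernel of Ref.~\cite{YMW}, which checks the calculation. Equation (\ref{J2}) is the new kernel. The difference $J_2-J_1$ is independent of $\mu$, as it must be, since both kernels multiply $\varphi_+$. Its $\nu$ dependence matches $d\ln f_R/d\ln\nu=-2a_s$. Taking the discontinuity gives
\begin{equation}\label{Phi2}
\Phi_2=\Phi_1+\chi-a_s\Big[\varphi_+(\omega)\ln\frac{\nu^2}{Q\omega}+{\rm P}\!\!\int_0^\infty\!\frac{d\omega'\varphi_+(\omega')}{\omega'-\omega}\Big],\qquad
\chi(\omega)=a_s\int_\omega^\infty\frac{d\omega'}{\omega'}\varphi_+(\omega').
\end{equation}

The functions $\Pi_L[e_{22},W]$ and $\Pi_R[e_{12},W]$ are the known $B\to\pi$ and $B\to\rho_\perp$ correlation functions \cite{DFH,WS,LSWW,Gao}. From these references we take the terms proportional to $\chi$ in Eqs.~(\ref{rhoL}) and (\ref{rhoR}), and
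\begin{equation}
J_3=J_1-a_s\Big(1+\frac z\omega\Big)l\,(l_0+l_1+1),\qquad J_4=J_3-a_s\ln\frac{\nu^2}{Qz}.
\end{equation}
With $J_\mu^T$ renormalized at $m_b$, the hard coefficients are \cite{hard}
\begin{gather}
C_i=1+a_s\Big[-2\ln^2\frac Q\mu+5\ln\frac Q\mu-2{\rm Li}_2(1-r)-3\ln r-\frac{\pi^2}{12}-6+c_i\Big],\nonumber\\
c_0=c_-^T=0,\qquad c_-=-\frac{r\ln r}{1-r},\qquad c_0^T=2c_-,\qquad c_t=2-2c_- .
\end{gather}
At next-to-leading logarithmic accuracy, $C_i\tilde f_B$ at the scale $\mu$ equals its value at $m_b$ times
\begin{equation}
\mathcal U=\exp\Big[-\int_\mu^{m_b}\frac{d\mu'}{\mu'}\Big(\Gamma_{\rm cusp}\ln\frac Q{\mu'}-2a_s\Big)\Big],\qquad
\Gamma_{\rm cusp}=4a_s\Big[1+\frac{\alpha_s}{4\pi}\Big(\frac{67}3-\pi^2-\frac{10n_f}9\Big)\Big].
\end{equation}
We define the DAs with the physical $B$ state, so they absorb the $1/m_b$ terms of the Lagrangian. Then $f_B=\tilde f_B(m_b)[1-2a_s-\bar\Lambda/(2m_b)]$, where $\bar\Lambda$ is the binding energy \cite{Neubert}.

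\paragraph*{Two consequences.}
Without the projection, the tree-level longitudinal sum rule contains $I(s_0)=\int_0^{s_0/Q}d\omega\,e^{-Q\omega/M^2}\varphi_-$. The $B\to\pi$ sum rule \cite{KMO} assigns the part $I(s_\pi)$, with $s_\pi\simeq0.7~{\rm GeV}^2$, to the pion. Suppose that $\varphi_-$ is positive and nonincreasing, as it is in the Wandzura--Wilczek approximation for any positive $\varphi_+$. Then it is at least $\varphi_-(s_\pi/Q)$ below the pion threshold and at most this value above it. Hence
\begin{equation}\label{bound}
\frac{I(s_\pi)}{I(s_0)}\ge\frac{1-e^{-s_\pi/M^2}}{1-e^{-s_0/M^2}} .
\end{equation}
For $s_0=2.55~{\rm GeV}^2$ and $M^2=1.5~{\rm GeV}^2$, the pion interval supplies more than $45\%$ of the unprojected sum rule.

Next, at leading order and leading power the transverse $a_1$ and the longitudinal $b_1$ involve the same integral of $\varphi_+$. The other two helicities involve the same integral of $\omega\varphi_-$. The two mesons are nearly degenerate, so with common $s_0$ and $M^2$ Eq.~(\ref{SR}) gives
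\begin{equation}\label{cross}
\frac{F_0^{b_1}}{F_-^{T,a_1}}=-\frac{f_L}{f_R},\qquad
\frac{F_-^{T,b_1}}{F_0^{a_1}}=-\frac{f_L}{2f_R}.
\end{equation}
These lowest-order relations are independent of $f_B$, of the DAs and of $Q$.

\paragraph*{Strange mesons.}
For $B_s\to K_1$ the spectator is an $s$ quark. The chirality argument concerns only the $d$ line and is unchanged. The axial current is no longer conserved, so the second row of Table~\ref{Tcur} has $\frac12(p^2e_{22}-Q^2e_{11})$ in place of $p^2e_{22}$. By Eq.~(\ref{ward}) below, the effect at tree level and leading power is the replacement $\omega\varphi_-\to\omega\varphi_--\frac12m_s\varphi_+$. The kaon pole is still removed exactly. We do not include $m_s$ in the one-loop kernels.

Both $K_1$ states now appear on the left of Eq.~(\ref{match}), each with its own $f_L$ and $f_R$. The cases $X=L,R$ give two linear equations for their two form factors. Two currents were used for the same purpose for charmed mesons in Ref.~\cite{GKMM}. If the mass splitting and the SU(3)-violating couplings are neglected, the solution is $F_i^{K_1(1270)}=\sin\theta_KF_i^L+\cos\theta_KF_i^R$.

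\section{Numerical Analysis}

We evaluate the $B^-\to a_1^-,b_1^-$ sum rules at $q^2=0$ in the exponential model \cite{GN,BJM,LSWW}. We choose $\bar\Lambda=\frac32\omega_0$ and $\lambda_E^2=\lambda_H^2=\frac32\omega_0^2$, which satisfies the equations of motion. With $x=\omega/\omega_0$ and $E=e^{-(\omega_1+\omega_2)/\omega_0}$,
\begin{equation}
\varphi_+=x\varphi_-=\frac{xe^{-x}}{\omega_0},\quad\phi_3=0,\quad
\phi_4=\frac{\omega_2^2E}{2\omega_0^2},\quad
\psi_4=\tilde\psi_4=\frac{\omega_1\omega_2E}{2\omega_0^2},\quad
\psi_5=\tilde\psi_5=-\frac{\omega_2E}{2\omega_0}.
\end{equation}
Then $\chi=a_s\varphi_-$ and $\Phi_k=(1+a_sK_k)\varphi$, with $K_k$ given in Eq.~(\ref{K}). All integrals become averages, denoted by a bar, with the weight $xe^{-(1+m_B\omega_0/M^2)x}$ on $0<x<s_0/(m_B\omega_0)$. The numbers below were evaluated by hand from these closed expressions.

The inputs in GeV are $m_B=5.28$, $m=1.23$ and $f_B=0.190$, together with $f_L=0.238$ and $f_R=0.180$ at $\nu=1$~GeV \cite{Yang}. For both mesons we use the $a_1$ threshold $s_0=2.55~{\rm GeV}^2$ \cite{Yang} and $M^2=1.5~{\rm GeV}^2$. In the correction terms we set $m_b=m_B$, which is allowed at our accuracy. We take $\mu=1.5$~GeV, $\alpha_s(\mu)=0.35$, $\alpha_s(m_B)=0.21$ and $n_f=4$, giving $\mathcal U=0.956$.

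Results are shown for $\omega_0=0.40$~GeV and, in parentheses, $0.50$~GeV. Both are compatible with the estimate $0.46\pm0.11$~GeV at the scale 1~GeV \cite{BIK}. The averages are
\begin{gather}
\bar x=0.587\,(0.484),\qquad\bar K_1=1.16\,(0.72),\qquad\bar K_2=0.38\,(-0.27),\nonumber\\
\bar K_3=-1.11\,(-1.12),\qquad\bar K_4=-0.50\,(-0.81).
\end{gather}
We write
\begin{equation}\label{num}
F_i=F_i^{\rm LO}\Big[R_i+\frac{\omega_0}{m_B}\delta_i\Big],\qquad
R_i=\frac{C_i(m_b)\,\mathcal U}{1-2a_s(m_b)}\big[1+a_s(\mu)(\bar K_k+n_i)\big].
\end{equation}
Here $F_i^{\rm LO}$ is the lowest-order value with $\tilde f_B=f_B$, and $n_i$ is the coefficient of $\chi$ in Eqs.~(\ref{rhoL}) and (\ref{rhoR}). The term $\delta_i$ collects the power corrections, including $\bar\Lambda/(2m_b)$ from $\tilde f_B$. Table~\ref{Thel} lists these quantities. In addition, $F_+^{a_1}=0$ and $F_+^{b_1}\simeq-0.02$.

\begin{table}[h]
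\caption{The terms of Eq.~(\ref{num}) at $q^2=0$ for $\omega_0=0.40\,(0.50)$~GeV.}\label{Thel}
\begin{ruledtabular}
\begin{tabular}{cccccc}
Meson&&$F_i^{\rm LO}$&$R_i$&$2\delta_i$&$F_i$\\ \hline
$a_1$&$F_-$&$0.637\,(0.460)$&$0.908\,(0.894)$&$-6+3\bar x$&$0.48\,(0.31)$\\
&$F_-^T$&$0.637\,(0.460)$&$0.885\,(0.871)$&$-7+5\bar x$&$0.47\,(0.30)$\\
&$F_0$&$0.415\,(0.374)$&$0.845\,(0.845)$&$-5+5\bar x$&$0.32\,(0.27)$\\
&$F_0^T$&$0.415\,(0.374)$&$0.823\,(0.823)$&$-6+11\bar x$&$0.35\,(0.30)$\\ \hline
$b_1$&$F_-$&$-0.274\,(-0.247)$&$0.855\,(0.845)$&$-6+9\bar x$&$-0.23\,(-0.19)$\\
&$F_-^T$&$-0.274\,(-0.247)$&$0.864\,(0.854)$&$-7+7\bar x$&$-0.21\,(-0.17)$\\
&$F_0$&$-0.843\,(-0.608)$&$0.861\,(0.840)$&$-9+5\bar x$&$-0.53\,(-0.32)$\\
&$F_0^T$&$-0.843\,(-0.608)$&$0.906\,(0.884)$&$-10+3\bar x$&$-0.50\,(-0.29)$
\end{tabular}
\end{ruledtabular}
\end{table}

For $V_0^{a_1}$ the projection matters more than the radiative and power corrections together. At $\omega_0=0.40$~GeV, the unprojected tree-level formula, Eq.~(2.16) of Ref.~\cite{DL}, gives $V_0^{a_1}(0)=0.86$ with our inputs. The projected tree-level value is $0.41$. Two checks support the smaller value. Subtracting $I(s_\pi)$ from the unprojected sum rule gives $0.36$. Also, the meson mass obtained by differentiating the tree-level sum rule with respect to $1/M^2$ rises from $0.85$~GeV to $1.11$~GeV after projection.

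The conventional form factors follow from Eq.~(\ref{hel}) and are compared with other results in Table~\ref{Tff}. For $\omega_0=0.40$~GeV, all six $B\to a_1$ values are close to those of the LCSR with $a_1$ DAs. For $\omega_0=0.50$~GeV, $A(0)$ is close to the PQCD value to which Ref.~\cite{MK} was normalized. The other five then agree with PQCD within its errors, so the discrepancy in $V_0$ and $V_2$ reported in Ref.~\cite{MK} is absent.

\begin{table}[h]
\caption{Form factors at $q^2=0$. The LCSR and PQCD rows are quoted as compiled in Ref.~\cite{MK}. The overall sign for the $b_1$ is fixed by Eq.~(\ref{dc}).}\label{Tff}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
&$A$&$V_1$&$V_2$&$V_0$&$T_1=T_2$&$T_3$\\ \hline
$a_1$, $\omega_0=0.40$ GeV&0.39&0.62&0.27&0.32&0.47&0.40\\
$a_1$, $\omega_0=0.50$ GeV&0.25&0.41&0.15&0.27&0.30&0.22\\
$a_1$, Ref.~\cite{MK}, model I&$0.26\pm0.09$&$0.42\pm0.13$&$0.22\pm0.07$&$0.11\pm0.03$&$0.25\pm0.08$&$0.22\pm0.06$\\
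$a_1$, LCSR \cite{MKF}&$0.42\pm0.16$&$0.68\pm0.13$&$0.31\pm0.16$&$0.30\pm0.18$&$0.44\pm0.28$&$0.41\pm0.18$\\
$a_1$, PQCD \cite{PQCD}&$0.26\pm0.09$&$0.43\pm0.16$&$0.13\pm0.04$&$0.34\pm0.16$&$0.34\pm0.13$&$0.30\pm0.17$\\ \hline
$b_1$, $\omega_0=0.40$ GeV&$-0.17$&$-0.32$&$0.00$&$-0.53$&$-0.21$&$-0.01$\\
$b_1$, $\omega_0=0.50$ GeV&$-0.14$&$-0.27$&$-0.05$&$-0.32$&$-0.17$&$-0.06$
\end{tabular}
\end{ruledtabular}
\end{table}

The ratios in Eq.~(\ref{cross}) are $-1.32$ and $-0.66$ at lowest order. With all corrections they become
\begin{equation}
\frac{V_0^{b_1}(0)}{T_1^{a_1}(0)}=-1.14\,(-1.07),\qquad
\frac{T_1^{b_1}(0)}{V_0^{a_1}(0)}=-0.65\,(-0.63).
\end{equation}
They change by less than $7\%$ between the two values of $\omega_0$, while $T_1^{a_1}$ itself changes by $35\%$.

The two values of $\omega_0$ display the main parametric uncertainty, but they are not a full error estimate. At tree level, varying $s_0$ by $\pm0.15~{\rm GeV}^2$ changes the form factors by about $\pm4\%$. Taking $M^2=1$ or $2.5~{\rm GeV}^2$ changes them by about $+12\%$ or $-6\%$. The power corrections for the longitudinal $b_1$ are $23$--$40\%$ of the lowest order, so higher powers may matter there. Errors from duality, the shape of the DAs and the meson widths have not been estimated.

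For massless leptons, Eq.~(\ref{amp}) gives the longitudinal rate
\begin{equation}
\frac{d\Gamma_L}{dq^2}=\frac{G_F^2\alpha^2|V_{tb}V_{td}^*|^2\sqrt\lambda\,Q^2}{1536\pi^5m_B^3}
\Big[|q_+C_9^{\rm eff}F_0+2m_bC_7^{\rm eff}F_0^T|^2+|q_+C_{10}F_0|^2\Big].
\end{equation}
We keep only the coefficients $C_7^{\rm eff}=-0.313$, $C_9=4.344$ and $C_{10}=-4.669$ listed in Ref.~\cite{MK}, omitting quark loops and weak annihilation. With $m_b=4.8$~GeV, $\alpha=1/133$, $|V_{tb}V_{td}^*|=0.0086$ and $\tau_B=1.64$~ps, the limit $q^2\to0$ is
\begin{equation}
\frac{d{\rm BR}_L}{dq^2}=1.3\,(1.0)\times10^{-9}~{\rm GeV}^{-2}\ \ \mbox{for }a_1^-,\qquad
3.8\,(1.4)\times10^{-9}~{\rm GeV}^{-2}\ \ \mbox{for }b_1^- .
\end{equation}
Leaving the pion in the sum rule would raise the $a_1$ rate by a factor of about four. We do not quote total branching ratios, which require an extrapolation outside the range of the sum rules, or numbers for $B_s\to K_1$, which require further SU(3)-breaking input.

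In summary, we have obtained NLO sum rules with power corrections for all seven form factors of both axial-vector multiplets, with only $1^+$ states on the hadronic side. They remove a contamination of order one from the longitudinal $a_1$ sum rules, and the $\rho$ pole from the transverse $b_1$ sum rules. They also supply the two helicities that the previous NLO currents could not reach.

\appendix
\section*{Appendix}

Here we derive the tree-level densities through relative order $1/m_b$. The two chiral components of the static field are equal, and we denote them by $h_v$. The two-particle matrix element \cite{GN,BJM}, with $t=x^0$ and the Wilson line understood, is
\begin{gather}
\langle0|q_X^\dagger(x)Yh_v(0)|\bar B\rangle=-\frac i4\eta_X\tilde f_Bm_B\int_0^\infty d\omega\,e^{-i\omega t}\,{\rm tr}[Y\Psi],\nonumber\\
\Psi=\frac{\varphi_++\varphi_-}2+\eta_X\frac{\vec x\cdot\vec\sigma}{2t}(\varphi_+-\varphi_-).
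\end{gather}
Off the light cone, $\varphi_\pm\to\varphi_\pm+x^2g_\pm$. For $x\propto\bar n$, $\Psi$ is ${\rm diag}(\varphi_+,\varphi_-)$ if $X=L$ and ${\rm diag}(\varphi_-,\varphi_+)$ if $X=R$.

An insertion of the chromoelectric field $\mathcal E$ or the chromomagnetic field $\mathcal B$ at the point $ux$ replaces the entries of $\Psi$ by the three-particle DAs of Ref.~\cite{BJM}. With the coupling absorbed into the fields and $V_\pm=V^1\pm iV^2$, the entries are
\begin{equation}
\begin{array}{c|cccc}
&(i\mathcal E^3)_{11,22}&(\mathcal B^3)_{11,22}&[(\mathcal B+i\mathcal E)_-]_{21}&[(\mathcal B-i\mathcal E)_+]_{12}\\ \hline
L&\psi_4,\ \psi_5&-\tilde\psi_4,\ -\tilde\psi_5&2\phi_3&-2\phi_4\\
R&\psi_5,\ \psi_4&\tilde\psi_5,\ \tilde\psi_4&-2\phi_4&2\phi_3
\end{array}
\end{equation}
We write $\bar u=1-u$, use a prime on functions for $d/d\omega$, and define
\begin{equation}
\hat\varphi=\int_0^\omega d\omega'(\varphi_--\varphi_+),\qquad
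\langle f\rangle=\int_0^1du\int_0^\infty d\omega_1d\omega_2\,f\,\delta(\omega-\omega_1-u\omega_2).
\end{equation}

The $d_L$ propagator in the background field \cite{BaBr} is $iS$, where
\begin{equation}
S=\frac{p'\!\cdot\sigma}{p'^2}+\frac1{p'^4}\int_0^1du\big[\bar u\,(p'\!\cdot\sigma)\,\vec\sigma\cdot(\vec{\mathcal B}-i\vec{\mathcal E})
+u\,\vec\sigma\cdot(\vec{\mathcal B}+i\vec{\mathcal E})\,(p'\!\cdot\sigma)\big].
\end{equation}
Here $p'=p-\omega v$, with $v=P/m_B$, is kept exactly. Thus $p'\cdot\sigma={\rm diag}(\bar n\cdot p-\omega,\,Q-\omega)$.

The correlation function is the prefactor in Eq.~(\ref{rhodef}) times $-\int d\omega\,{\rm tr}[USW\Psi]$, and ${\rm tr}[e_{ab}Se_{cd}\Psi]=S_{bc}\Psi_{da}$. A term $y/(\bar n\cdot p-\omega)$ in this trace contributes $y$ to $\rho$, and a term $y/(\bar n\cdot p-\omega)^2$ contributes $-y'$. The explicit coordinates are eliminated by
\begin{equation}
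\frac{\varphi_+-\varphi_-}{t}\to-i\hat\varphi,\qquad
x^\mu\to-i\frac{\partial}{\partial p'_\mu},\qquad
x^2\,\frac{p'\!\cdot\sigma}{p'^2}\to\frac{4\,p'\!\cdot\sigma}{p'^4}.
\end{equation}
The terms proportional to $\bar n\cdot x$ in the diagonal entries of $\Psi$ give no discontinuity.

Let $\psi$ stand for $\psi_4$ when it accompanies $\varphi_+$, and for $\psi_5$ when it accompanies $\varphi_-$. The product $S_{22}\Psi_{aa}$ contributes
\begin{equation}
\varphi_\pm+\frac1Q\big[-4g_\pm+\langle(2u-1)\psi-\eta_X\tilde\psi\rangle\big]'\equiv\varphi_\pm+\frac{\Delta_\pm^X}Q .
\end{equation}
The heavy-quark equation of motion gives $-4g_\pm'=2(\omega-\bar\Lambda)\varphi_\pm\mp\hat\varphi+2\langle\bar u\psi\rangle'$ \cite{BJM,LSWW}. Hence
\begin{equation}
\Delta_\pm^X=2(\omega-\bar\Lambda)\varphi_\pm\mp\hat\varphi+\langle\psi-\eta_X\tilde\psi\rangle' .
\end{equation}
The products $S_{21}\Psi_{12}$ and $S_{12}\Psi_{21}$ contribute $\beta_X/Q$ and $\gamma_X/Q$, respectively, where
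\begin{align}
\beta_L&=-\hat\varphi+2\langle\bar u\phi_4\rangle',&\beta_R&=\hat\varphi-2\langle\bar u\phi_3\rangle',\nonumber\\
\gamma_L&=-\hat\varphi-2\langle u\phi_3\rangle',&\gamma_R&=\hat\varphi+2\langle u\phi_4\rangle' .
\end{align}
The product $S_{11}\Psi_{aa}$ has a discontinuity only at order $1/Q^2$. It is needed only for $F_+^R$, whose weight is enhanced by $Q$, and there it gives $\tau/Q^2$ with
\begin{equation}
\tau=4g_++\langle(2u-1)\psi_4+\tilde\psi_4\rangle .
\end{equation}

Finally, $b_{L,R}=[1\mp\vec\sigma\cdot\vec\pi/(2m_b)]h_v$ with $\pi^\mu=iD^\mu$. Translation invariance and $\pi^0h_v=0$ give $\pi^3\to\omega-\bar\Lambda$. Inverting the Weyl operator gives $S_{21}=-(\bar n\cdot p+\bar n\cdot\pi)^{-1}\pi_+/Q$ at first order. Therefore $\pi_+\Psi_{12}\to-\beta_X$, and $(\vec\sigma\cdot\vec\pi\,\Psi)_{22}$ equals
\begin{equation}
\xi_-=(\bar\Lambda-\omega)\varphi_--\beta_L\quad(X=L),\qquad
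\xi_+=(\bar\Lambda-\omega)\varphi_+-\beta_R\quad(X=R).
\end{equation}
By parity, the $11$ entries are $-\xi_+$ for $X=L$ and $-\xi_-$ for $X=R$. Combining these results with the matrices $U$ of Table~\ref{Tcur} and $W_i$ of Eq.~(\ref{W}) gives the tree-level terms of Eqs.~(\ref{rhoL}) and (\ref{rhoR}).

The light-quark equation of motion \cite{BJM,BF}, for a spectator of mass $m_q$, reads
\begin{equation}\label{ward}
\omega\varphi_--m_q\varphi_+=\hat\varphi+2\langle u\phi_3\rangle'=-\gamma_L .
\end{equation}
For $m_q=0$ it shows that the density for $U=p\cdot\bar\sigma$ and $W=e_{22}$ vanishes, as current conservation requires. As a further check, the combinations $\psi_5\mp\tilde\psi_5$ and $2\bar u\phi_4$ agree with the $B\to V$ results of Refs.~\cite{Gao,GMSL}. The power corrections for the transverse $^3P_1$ meson have their counterpart in $B\to\gamma\ell\nu$ \cite{BBJW}.

In the exponential model, Eq.~(\ref{Phi}) can be solved in closed form. In units $\omega_0=1$, the spectral density of $\int_0^\infty d\omega\,e^{-\omega}(\omega+z)^{-1-\epsilon}$ is
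\begin{equation}
e^{-x}x^{-\epsilon}\,\frac{\sin\pi\epsilon}{\pi\epsilon}\,\big[1-\epsilon S_1-\epsilon^2S_2-\dots\big],\qquad
S_k=\sum_{n\ge1}\frac{x^n}{n^k\,n!}.
\end{equation}
Expand in $\epsilon$ and use ${\rm P}\!\int_0^\infty d\omega\,e^{-\omega}/(\omega-x)=-e^{-x}{\rm Ei}(x)$. With $l_\mu=\ln[\mu^2/(Q\omega)]$, $l_\nu=\ln[\nu^2/(Q\omega)]$ and $l_x=\gamma_E+\ln x$, the result is
\begin{align}\label{K}
K_0&=l_\mu^2+2l_\mu(l_x-S_1)-4S_2+3l_x+\frac{\pi^2}6-1,\nonumber\\
K_1&=K_0+\frac2x\big[l_\mu(e^x-1)+S_1\big],\qquad
K_2=K_1+{\rm Ei}(x)-l_\nu-\frac{e^x-1}x,\nonumber\\
K_3&=K_0+2e^xE_1(x),\qquad K_4=K_3+{\rm Ei}(x)-l_\nu .
\end{align}

\end{document}
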